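\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\CN}{\mathsf{CN}}
\newcommand{\RN}{\mathsf{RN}}
\newcommand{\IN}{\mathsf{IN}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\Req}{\mathsf{Req}}
\newcommand{\Forb}{\mathsf{Forb}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\ctr}{\mathsf{ctr}}
\newcommand{\four}{\mathbf{4}}
\newcommand{\vT}{\mathbf{T}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vN}{\mathbf{N}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ALCHI}{\mathcal{ALCHI}}
\newcommand{\ALCHIfour}{\mathcal{ALCHI}^{\four}_{\triangle}}
\newcommand{\Amc}{\mathcal{A}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Qmc}{\mathcal{Q}}
\newcommand{\Ip}{{\mathcal{I}_{\mathsf{p}}}}
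\newcommand{\In}{{\mathcal{I}_{\mathsf{n}}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Reducing Queries With Exact Truth Values to Classical Queries:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bienvenu, Bourgaux, and Kozhemiachenko:
entailment of a conjunctive query with truth value operators from a four-valued
$\ALCHI$ knowledge base amounts to one classical entailment and one classical
non-entailment. Their proof puts the knowledge base into a normal form and then
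carries models and query matches back and forth between the two semantics. We
avoid both stages. Reading the four-valued semantic clauses as classical concepts
translates every knowledge base directly, and the two conditions that define query
entailment then become the two classical tests. The proof needs one induction, no
case distinction on value operators, and no external result.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In ontology-mediated query answering, a query is evaluated over all models of a
knowledge base (KB), which consists of data and an ontology, often written in a
description logic (DL). One contradiction is enough to leave the KB without
classical models, and the answers then carry no information. A possible remedy is
to query consistent portions of the data \citep{Lembo2010}. Another is to keep all
the data and adopt the four values of \citet{Dunn1976} and \citet{Belnap1977}:
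\emph{exactly true} ($\vT$), \emph{exactly false} ($\vF$), \emph{both} ($\vB$), and
\emph{neither} ($\vN$).

The second route leads to paraconsistent DLs
\citep{OdintsovWansing2003,MaHitzlerLin2007,MaierMaHitzler2013}, for which query
answering was studied by \citet{NguyenSzalas2012} and \citet{Zhou2012}.
\citet{BBK2024} let the four values appear in queries as operators, so that a user
can ask, for instance, for facts that are supported and not contradicted. Their main
result (Theorem~2 of their paper), on which their complexity upper bounds rest,
states that
\[
\Kmc\models_\four\q
\quad\text{iff}\quad
\Kmc^\cl\models\q^+\ \text{ and }\ \Kmc^\cl\cup\Amc_\q\not\models\q^\ctr,
\]
where everything on the right is classical and is computed from the KB $\Kmc$ and
the query $\q$. Their proof has three layers. First, nine rewriting rules put the KB
into a negation normal form (NNF). Next, four-valued models are converted into
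classical ones and back, with an induction for each conversion, part of which is
taken from \citet{MaierMaHitzler2013}. Finally, each of the two tests is treated in
each direction, by transferring a model and a match and checking the different kinds
of query atom. A journal version \citep{BBKjournal} extends the framework to
four-valued roles. We have not examined the proofs of that version, and our
comparisons refer to the 2024 paper and its appendix.

Our contribution is a proof of the same theorem in which these layers are not needed.
We translate the truth and the falsity of a concept \emph{simultaneously}. The
translation is then a copy of the semantics, so it needs no normal form, and $\Kmc$
and $\Kmc^\cl$ have the very same models. We also describe a query by two sets of
classical atoms, those it \emph{requires} and those it \emph{forbids}, after which
the value operators play no further role. What remains is to observe that choosing a
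match is the same as interpreting some new constants.

The tools themselves are well known. Representing a predicate by a positive and a
negative copy, with a pair of translations for each formula, is found in
\citet{Feferman1984}; see \citet{ArieliDenecker2002} and
\citet[\S2.2.2]{Wittocx2013} for its use in four-valued logic.
\citet{MaHitzlerLin2007} and \citet{MaierMaHitzler2013} use such copies for DLs, and
the latter already perform normalisation during translation. Replacing variables by
new constants is the theorem on constants \citep{Shoenfield1967}, familiar in
databases from \citet{ChandraMerlin1977}. The reduction is entirely due to
\citet{BBK2024}, who also use both copies and new constants. We claim only the
shorter argument.

Section~\ref{sec:logic} presents the logic and its translation, and
Section~\ref{sec:queries} the queries. The theorem is proved in
Section~\ref{sec:reduction}, and Section~\ref{sec:conclusion} discusses the scope of
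the proof. The appendix checks that our $\Kmc^\cl$ agrees with the original one.

\section{Four-Valued $\ALCHI$}\label{sec:logic}

This section recalls the logic $\ALCHIfour$ of \citet{BBK2024}, whose operator
$\triangle$ comes from \citet{SanoOmori2014}, and translates it into classical
$\ALCHI$.

\paragraph{Syntax}
Fix disjoint countable sets $\CN$, $\RN$, and $\IN$ of concept, role, and individual
names. A \emph{role} $\sS$ is a role name $\sR$ or its inverse $\sR^-$.
\emph{Concepts} are given by
\[
\sC ::= \sA\mid\top\mid\neg\sC\mid\triangle\sC\mid\sC\sqcap\sC\mid\forall\sS.\sC
\qquad(\sA\in\CN),
\]
and $\bot$, $\sC\sqcup\sD$, and $\exists\sS.\sC$ stand for $\neg\top$,
$\neg(\neg\sC\sqcap\neg\sD)$, and $\neg\forall\sS.\neg\sC$. A \emph{KB} is a finite
set of inclusions $\sC\sqsubseteq\sD$ and $\sS\sqsubseteq\sS'$ (its TBox) and of
assertions $\sA(a)$ and $\sR(a,b)$ with $a,b\in\IN$ (its ABox).

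\paragraph{Semantics}
A \emph{$\four$-interpretation} $\Imc$ consists of a nonempty domain $\Delta^\Imc$,
an element $a^\Imc$ for each $a\in\IN$, a binary relation $\sR^\Imc$ for each
$\sR\in\RN$, and two arbitrary sets $\sA^\Ip,\sA^\In\subseteq\Delta^\Imc$ for each
$\sA\in\CN$, its \emph{positive} and \emph{negative extensions}. Different individual
names may denote the same element, and $(\sR^-)^\Imc$ is the converse of $\sR^\Imc$.
For $X\subseteq\Delta^\Imc$, let $\forall_\sS X$ (resp.\ $\exists_\sS X$) be the set
of elements that have all (resp.\ some) of their $\sS^\Imc$-successors in $X$. The
left half of Table~\ref{tab:clauses} defines the two extensions of complex concepts.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}ll@{\qquad\quad}ll}
\toprule
 & \multicolumn{2}{l}{Semantics} & \multicolumn{2}{l}{Translation}\\
$\sE$ & $\sE^\Ip$ & $\sE^\In$ & $\sE^+$ & $\sE^-$\\
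\midrule
$\sA$ & $\sA^\Ip$ & $\sA^\In$ & $\sA^+$ & $\sA^-$\\
$\top$ & $\Delta^\Imc$ & $\emptyset$ & $\top$ & $\bot$\\
$\neg\sC$ & $\sC^\In$ & $\sC^\Ip$ & $\sC^-$ & $\sC^+$\\
$\triangle\sC$ & $\sC^\Ip$ & $\Delta^\Imc\setminus\sC^\Ip$ & $\sC^+$ & $\neg\sC^+$\\
$\sC\sqcap\sD$ & $\sC^\Ip\cap\sD^\Ip$ & $\sC^\In\cup\sD^\In$
  & $\sC^+\sqcap\sD^+$ & $\sC^-\sqcup\sD^-$\\
$\forall\sS.\sC$ & $\forall_\sS\,\sC^\Ip$ & $\exists_\sS\,\sC^\In$
  & $\forall\sS.\sC^+$ & $\exists\sS.\sC^-$\\
\bottomrule
\end{tabular}
\caption{The four-valued clauses (left) and the same clauses written as classical
concepts (right).}\label{tab:clauses}
\end{table}

The interpretation $\Imc$ satisfies $\sC\sqsubseteq\sD$ if $\sC^\Ip\subseteq\sD^\Ip$,
and $\sA(a)$ if $a^\Imc\in\sA^\Ip$. It satisfies $\sS\sqsubseteq\sS'$ if
$\sS^\Imc\subseteq{\sS'}^\Imc$, and $\sR(a,b)$ if $(a^\Imc,b^\Imc)\in\sR^\Imc$. It is
a \emph{$\four$-model} of $\Kmc$ if it satisfies every member of $\Kmc$.

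Classical $\ALCHI$ has no $\triangle$, and a classical interpretation gives each
concept $\sC$ a single extension $\sC^\Imc$. There, $\top$, $\bot$, $\neg$, $\sqcap$,
$\sqcup$, $\forall\sS$, and $\exists\sS$ denote $\Delta^\Imc$, $\emptyset$,
complement, $\cap$, $\cup$, $\forall_\sS$, and $\exists_\sS$. Satisfaction is defined
as above with $\sC^\Imc$ in place of $\sC^\Ip$, and $\models$ is classical entailment.

\paragraph{Reduction to $\ALCHI$}
On the classical side, we use two concept names $\sA^+$ and $\sA^-$ for each
$\sA\in\CN$, and no others. A $\four$-interpretation and a classical interpretation of
this vocabulary consist of the same data, so we \emph{identify} them by writing
\begin{equation}\label{eq:identification}
(\sA^+)^\Imc=\sA^\Ip,\qquad(\sA^-)^\Imc=\sA^\In.
\end{equation}

\begin{definition}[Classical counterpart]\label{def:counterpart}
For every concept $\sC$, the classical concepts $\sC^+$ and $\sC^-$ are defined by the
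right half of Table~\ref{tab:clauses}. The KB $\Kmc^\cl$ results from $\Kmc$ by
replacing each concept inclusion $\sC\sqsubseteq\sD$ with $\sC^+\sqsubseteq\sD^+$ and
each concept assertion $\sA(a)$ with $\sA^+(a)$.
\end{definition}

\begin{lemma}\label{lem:models}
The $\four$-models of $\Kmc$ are exactly the classical models of $\Kmc^\cl$.
\end{lemma}
\begin{proof}
In each row of Table~\ref{tab:clauses}, the constructors on the right classically
denote the set operations on the left. Starting from~\eqref{eq:identification},
induction on $\sC$ therefore gives $(\sC^+)^\Imc=\sC^\Ip$ and $(\sC^-)^\Imc=\sC^\In$.
Hence each member of $\Kmc$ imposes the same condition on $\Imc$ as its translation.
\end{proof}

\begin{remark}\label{rem:agreement}
\citet{BBK2024} define $\Kmc^\cl$ for KBs in NNF only. On those KBs,
Definition~\ref{def:counterpart} gives the same expression. On any other KB, it gives
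a KB with the same classical models as the one they obtain after normalising. Both
facts are checked in the appendix. They serve to compare the two statements and are
not used in the proof.
\end{remark}

\section{Queries With Exact Truth Values}\label{sec:queries}

We next recall the queries of \citet{BBK2024} and their semantics. A \emph{term} is a
variable or an individual name.

\begin{definition}[Queries with values]
A \emph{Boolean conjunctive query with values} (BCQV) is an expression
$\q=\exists\vec{y}:\varphi$, where $\vec{y}$ lists the variables of $\varphi$ and
$\varphi$ is a conjunction of atoms $\sR(t,t')$, $\sA(t)$, and $\mathbf{X}(\sA(t))$,
with $\sR\in\RN$, $\sA\in\CN$, terms $t,t'$, and $\mathbf{X}\in\{\vT,\vB,\vN,\vF\}$.
We write $\At(\q)$ for its set of atoms and put
\begin{align*}
\At^{\mathbf{XY}}(\q)&=\{\sA(t)\mid\mathbf{X}(\sA(t))\in\At(\q)\text{ or }
  \mathbf{Y}(\sA(t))\in\At(\q)\},\\
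\At^+(\q)&=\{\sA(t)\mid\sA(t)\in\At(\q)\}\cup\At^{\vT\vB}(\q).
\end{align*}
\end{definition}

An \emph{assignment} in $\Imc$ is a map $\pi$ from the terms of $\q$ to $\Delta^\Imc$
that sends each individual name $a$ to $a^\Imc$.

\begin{definition}[Entailment]\label{def:entailment}
We write $\Kmc\models_\four\q$ when both of the following hold.
\begin{enumerate}[noitemsep,topsep=2pt]
\item\label{item:all} In every $\four$-model $\Imc$ of $\Kmc$, some assignment $\pi$
is a \emph{match}, meaning that
\begin{itemize}[noitemsep,topsep=1pt]
\item $(\pi(t),\pi(t'))\in\sR^\Imc$ whenever $\sR(t,t')\in\At(\q)$;
\item $\pi(t)\in\sA^\Ip$ whenever $\sA(t)\in\At^+(\q)$;
\item $\pi(t)\in\sA^\In$ whenever $\sA(t)\in\At^{\vB\vF}(\q)$.
\end{itemize}
\item\label{item:some} In some $\four$-model $\Imc$ of $\Kmc$, some match $\pi$ also
meets the conditions
\begin{itemize}[noitemsep,topsep=1pt]
\item $\pi(t)\notin\sA^\In$ whenever $\sA(t)\in\At^{\vT\vN}(\q)$;
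\item $\pi(t)\notin\sA^\Ip$ whenever $\sA(t)\in\At^{\vF\vN}(\q)$.
\end{itemize}
\end{enumerate}
\end{definition}

\section{Reduction to Classical Query Answering}\label{sec:reduction}

We collect the three conditions of item~\ref{item:all} in one set of classical atoms,
and the two conditions of item~\ref{item:some} in another.

\begin{definition}[Query translation]\label{def:translation}
The \emph{required} and the \emph{forbidden} atoms of a BCQV
$\q=\exists\vec{y}:\varphi$ are
\begin{align*}
\Req&=\{\sR(t,t')\mid\sR(t,t')\in\At(\q)\}
  \cup\{\sA^+(t)\mid\sA(t)\in\At^+(\q)\}
  \cup\{\sA^-(t)\mid\sA(t)\in\At^{\vB\vF}(\q)\},\\
\Forb&=\{\sA^-(t)\mid\sA(t)\in\At^{\vT\vN}(\q)\}
  \cup\{\sA^+(t)\mid\sA(t)\in\At^{\vF\vN}(\q)\}.
\end{align*}
Introduce a separate new individual name $c_y\notin\IN$ for each variable $y$ of $\q$,
and let $\alpha^c$ be the atom $\alpha$ with each $y$ replaced by $c_y$. Set
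\[
\q^+=\exists\vec{y}:\bigwedge_{\alpha\in\Req}\alpha,\qquad
\Amc_\q=\{\alpha^c\mid\alpha\in\Req\},\qquad
\q^\ctr=\bigvee_{\alpha\in\Forb}\alpha^c,
\]
where an empty conjunction is true and an empty disjunction is false.
\end{definition}

These are the same $\q^+$, $\Amc_\q$, and $\q^\ctr$ as in Definition~8 of
\citet{BBK2024}. We can now prove their theorem.

\begin{theorem}\label{thm:main}
For every $\ALCHIfour$ KB $\Kmc$ and every BCQV $\q$,
\[
\Kmc\models_\four\q
\quad\text{iff}\quad
\Kmc^\cl\models\q^+\ \text{ and }\ \Kmc^\cl\cup\Amc_\q\not\models\q^\ctr.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:models} and~\eqref{eq:identification}, the two items of
Definition~\ref{def:entailment} read as follows.
\begin{enumerate}[noitemsep,topsep=2pt]
\item In every model $\Imc$ of $\Kmc^\cl$, some assignment $\pi$ satisfies all atoms
of $\Req$.
\item In some model $\Imc$ of $\Kmc^\cl$, some assignment $\pi$ satisfies all atoms of
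$\Req$ and no atom of $\Forb$.
\end{enumerate}
The first is the definition of $\Kmc^\cl\models\q^+$.

For the second, a pair $(\Imc,\pi)$ is the same thing as an interpretation $\Jmc$ of
the vocabulary enlarged by the new names: $\Jmc$ extends $\Imc$, and
$c_y^\Jmc=\pi(y)$. As no $c_y$ occurs in $\Kmc^\cl$, $\Jmc$ is a model of $\Kmc^\cl$
iff $\Imc$ is. Moreover, $\Jmc$ satisfies $\alpha^c$ iff $\pi$ satisfies $\alpha$ in
$\Imc$, since the arguments of the two atoms denote the same elements. So the second
item says that some model of $\Kmc^\cl$ satisfies all of $\Amc_\q$ and no disjunct of
$\q^\ctr$, which is the definition of $\Kmc^\cl\cup\Amc_\q\not\models\q^\ctr$.
\end{proof}

The proof makes no satisfiability assumption. If $\Kmc$ has no $\four$-model, then
item~\ref{item:some} and the second test both fail. If $\Forb$ is empty, the second
test asks whether $\Kmc^\cl\cup\Amc_\q$ has a model.

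\begin{example}
Let $\Kmc=\{\mathsf{Recalled}\sqsubseteq\neg\mathsf{Safe},\ \mathsf{Safe}(a),\
\mathsf{Safe}(b),\ \mathsf{Recalled}(b)\}$. Its inclusion is translated as
$\mathsf{Recalled}^+\sqsubseteq\mathsf{Safe}^-$. For $t\in\{a,b\}$, the query
$\vT(\mathsf{Safe}(t))$ requires $\mathsf{Safe}^+(t)$, which already belongs to
$\Kmc^\cl$, and forbids $\mathsf{Safe}^-(t)$, which $\Kmc^\cl$ entails only for $t=b$.
Thus $\Kmc\models_\four\vT(\mathsf{Safe}(a))$ and
$\Kmc\not\models_\four\vT(\mathsf{Safe}(b))$.
\end{example}

\section{Conclusion and Discussion}\label{sec:conclusion}

We have derived the reduction of \citet{BBK2024} from two identifications: a
four-valued interpretation is a classical interpretation of a doubled vocabulary, and
an assignment is an interpretation of new constants. Both work in either direction,
which is why no converse has to be proved separately. The argument also shows that
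each classical test is equivalent, on its own, to one item of
Definition~\ref{def:entailment}.

The ontology language enters only through Lemma~\ref{lem:models}. Suppose we add a
constructor whose two extensions can be expressed in a classical DL in terms of the
extensions of its arguments. Then Table~\ref{tab:clauses} gains one row, and the proof
of Theorem~\ref{thm:main} is unchanged, with that DL as the target. One must only keep
the names $c_y$ exempt from any unique name assumption, because a match may send
several terms to one element.

\begin{thebibliography}{99}
\small

\bibitem[Arieli and Denecker(2002)]{ArieliDenecker2002}
Arieli, O., and Denecker, M. 2002.
Modeling Paraconsistent Reasoning by Classical Logic.
In \emph{Foundations of Information and Knowledge Systems}, 1--14. Springer.

\bibitem[Belnap(1977)]{Belnap1977}
Belnap, N. 1977.
A Useful Four-Valued Logic.
In \emph{Modern Uses of Multiple-Valued Logic}, 5--37.

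\bibitem[Bienvenu et~al.(2024)]{BBK2024}
Bienvenu, M.; Bourgaux, C.; and Kozhemiachenko, D. 2024.
Queries With Exact Truth Values in Paraconsistent Description Logics.
In \emph{Proceedings of KR 2024}. Version with appendix: arXiv:2408.07283.

\bibitem[Bienvenu et~al.(n.d.)]{BBKjournal}
Bienvenu, M.; Bourgaux, C.; and Kozhemiachenko, D.
Queries With Exact Truth Values on Concept and Role Atoms in Paraconsistent
Description Logics.
\emph{Journal of Artificial Intelligence Research}.
\url{https://jair.org/index.php/jair/article/view/18676}.

\bibitem[Chandra and Merlin(1977)]{ChandraMerlin1977}
Chandra, A.~K., and Merlin, P.~M. 1977.
Optimal Implementation of Conjunctive Queries in Relational Data Bases.
In \emph{Proceedings of STOC 1977}, 77--90.

\bibitem[Dunn(1976)]{Dunn1976}
Dunn, J.~M. 1976.
Intuitive Semantics for First-Degree Entailments and `Coupled Trees'.
\emph{Philosophical Studies} 29(3):149--168.

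\bibitem[Feferman(1984)]{Feferman1984}
Feferman, S. 1984.
Toward Useful Type-Free Theories. I.
\emph{Journal of Symbolic Logic} 49(1):75--111.

\bibitem[Lembo et~al.(2010)]{Lembo2010}
Lembo, D.; Lenzerini, M.; Rosati, R.; Ruzzi, M.; and Savo, D. 2010.
Inconsistency-Tolerant Semantics for Description Logics.
In \emph{Proceedings of RR 2010}, LNCS 6333, 103--117.

\bibitem[Ma et~al.(2007)]{MaHitzlerLin2007}
Ma, Y.; Hitzler, P.; and Lin, Z. 2007.
Algorithms for Paraconsistent Reasoning With OWL.
In \emph{Proceedings of ESWC 2007}, LNCS 4519, 399--413.

\bibitem[Maier et~al.(2013)]{MaierMaHitzler2013}
Maier, F.; Ma, Y.; and Hitzler, P. 2013.
Paraconsistent OWL and Related Logics.
\emph{Semantic Web} 4(4):395--427.

\bibitem[Nguyen and Sza{\l}as(2012)]{NguyenSzalas2012}
Nguyen, L., and Sza{\l}as, A. 2012.
Paraconsistent Reasoning for Semantic Web Agents.
In \emph{Transactions on Computational Collective Intelligence VI}, LNCS 7190, 36--55.

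\bibitem[Odintsov and Wansing(2003)]{OdintsovWansing2003}
Odintsov, S., and Wansing, H. 2003.
Inconsistency-Tolerant Description Logic: Motivation and Basic Systems.
In \emph{Trends in Logic: 50 Years of Studia Logica}, 301--335.

\bibitem[Sano and Omori(2014)]{SanoOmori2014}
Sano, K., and Omori, H. 2014.
An Expansion of First-Order Belnap--Dunn Logic.
\emph{Logic Journal of the IGPL} 22(3):458--481.

\bibitem[Shoenfield(1967)]{Shoenfield1967}
Shoenfield, J.~R. 1967.
\emph{Mathematical Logic}. Addison-Wesley.

\bibitem[Wittocx et~al.(2013)]{Wittocx2013}
Wittocx, J.; Denecker, M.; and Bruynooghe, M. 2013.
Constraint Propagation for First-Order Logic and Inductive Definitions.
\emph{ACM Transactions on Computational Logic} 14(3).
Section number as in arXiv:1008.2121.

\bibitem[Zhou et~al.(2012)]{Zhou2012}
Zhou, L.; Huang, H.; Qi, G.; Ma, Y.; Huang, Z.; and Qu, Y. 2012.
Paraconsistent Query Answering Over DL-Lite Ontologies.
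\emph{Web Intelligence and Agent Systems} 10(1):19--31.

\end{thebibliography}

\appendix
\section{Proof of Remark~\ref{rem:agreement}}

Let $\{\circ,\bullet\}=\{\sqcap,\sqcup\}$ and
$\{\Qmc,\overline{\Qmc}\}=\{\forall,\exists\}$. Unfolding the abbreviations in
Table~\ref{tab:clauses} shows that the pair $(\sE^+,\sE^-)$ equals $(\bot,\top)$ for
$\sE=\bot$, equals $(\sC^+\circ\sD^+,\ \sC^-\bullet\sD^-)$ for $\sE=\sC\circ\sD$, and
equals $(\Qmc\sS.\sC^+,\ \overline{\Qmc}\sS.\sC^-)$ for $\sE=\Qmc\sS.\sC$.

\paragraph{KBs in NNF}
Concepts in NNF are built with $\top$, $\bot$, $\circ$, and $\Qmc$ from
\[
\sA,\quad\neg\sA,\quad\triangle\sA,\quad\triangle\neg\sA,\quad
\neg\triangle\sA,\quad\neg\triangle\neg\sA.
\]
The map $\sE\mapsto\sE^+$ commutes with the former and sends the latter to $\sA^+$,
$\sA^-$, $\sA^+$, $\sA^-$, $\neg\sA^+$, and $\neg\sA^-$, respectively. This is the
translation in Definition~3 of \citet{BBK2024}.

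\paragraph{Other KBs}
Their normalisation applies nine rules. For six of them,
\begin{gather*}
\neg\top\rightsquigarrow\bot,\qquad
\neg\bot\rightsquigarrow\top,\qquad
\neg\neg\sC\rightsquigarrow\sC,\qquad
\triangle\triangle\sC\rightsquigarrow\triangle\sC,\\
\neg(\sC\circ\sD)\rightsquigarrow\neg\sC\bullet\neg\sD,\qquad
\neg\Qmc\sS.\sC\rightsquigarrow\overline{\Qmc}\sS.\neg\sC,
\end{gather*}
the two sides have identical pairs $(\sE^+,\sE^-)$. The other three,
\[
\triangle(\sC\circ\sD)\rightsquigarrow\triangle\sC\circ\triangle\sD,\qquad
\triangle\Qmc\sS.\sC\rightsquigarrow\Qmc\sS.\triangle\sC,\qquad
\triangle\neg\triangle\sC\rightsquigarrow\neg\triangle\sC,
\]
leave $\sE^+$ unchanged and alter $\sE^-$ by a classical equivalence:
$\neg(\sC^+\circ\sD^+)$ becomes $\neg\sC^+\bullet\neg\sD^+$, $\neg\Qmc\sS.\sC^+$
becomes $\overline{\Qmc}\sS.\neg\sC^+$, and $\neg\neg\sC^+$ becomes $\sC^+$. Since the
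translation is compositional, applying a rule anywhere in $\Kmc$ preserves the
classical models of $\Kmc^\cl$. The two tests in Theorem~\ref{thm:main} depend on
$\Kmc^\cl$ only through these models, so the theorem also holds when $\Kmc^\cl$ is
computed after normalisation.\qed

\end{document}
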